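\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dfn}[1]{\textbf{\textit{#1}}}

\title{A cancellation-free extension of Viennot's formula\\ to lower-Hessenberg production matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(P_n)$ be the monic polynomials defined by a unit-lower-Hessenberg production matrix $\Pi$, and let $(\LL_k)$ be the dual linear functionals. We express $\LL_k(x^\ell P_mP_n)$ as a signed sum over \L{}ukasiewicz walks in which no two terms cancel. For tridiagonal $\Pi$ and $k=0$, these walks are exactly the Motzkin paths of Viennot's formula. This solves an open problem of Sokal. For a product of any number of the $P_n$ we find the coefficient of every monomial in the entries of $\Pi$. Its sign obeys a finite rule for up to three factors, while for four factors it can reproduce the sign of an arbitrary integer polynomial. We also extend Askey's criterion for nonnegative linearization to lower-Hessenberg matrices.
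\end{abstract}

\noindent{\bf Mathematics Subject Classification:} 42C05 (Primary); 05A15, 05A19, 33C45 (Secondary).

\tableofcontents

\section{Introduction}

Our purpose is to carry Viennot's formula for the expectation value of a product of orthogonal polynomials over to arbitrary sequences of monic polynomials. We start by describing the objects involved.

A matrix $\Pi=(\pi_{ij})_{i,j\ge0}$ is \dfn{unit-lower-Hessenberg} if $\pi_{i,i+1}=1$ and $\pi_{ij}=0$ for $j>i+1$. It defines monic polynomials $P_n$ and linear functionals $\LL_k$ by
\begin{equation}\label{eq.rec}
P_0=1,\qquad xP_n=P_{n+1}+\sum_{a=0}^n\pi_{na}P_a,\qquad \LL_k(P_n)=\delta_{kn}.
\end{equation}
Every sequence of monic polynomials with $\deg P_n=n$ comes from exactly one such \dfn{production matrix}. Tridiagonal matrices give orthogonal polynomials. Banded matrices give $d$-orthogonal polynomials, among them the multiple orthogonal polynomials of type~II on the stepline.

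For tridiagonal $\Pi$, Viennot \cite[Proposition~I.17]{Viennot} proved that
\begin{equation}\label{eq.viennot}
\LL_0(x^\ell P_mP_n)=h_n\,(\Pi^\ell)_{mn},\qquad h_n=\pi_{10}\pi_{21}\cdots\pi_{n,n-1}.
\end{equation}
The right-hand side enumerates the Motzkin paths of length $\ell+m+n$ that begin with $m$ up steps and end with $n$ down steps. Lima \cite[Proposition~3.7]{Sokal} extended this to $\LL_k$ by means of the identity
\begin{equation}\label{eq.lima}
h_k\,\LL_k(Q)=\LL_0(QP_k)\qquad\text{for all polynomials $Q$}.
\end{equation}
For general $\Pi$, Sokal \cite[Theorem~3.8]{Sokal} showed that
\begin{equation}\label{eq.sokal}
\LL_k(x^\ell P_mP_n)=\sum_{j=0}^m b_{mj}\,(\Pi^{j+\ell})_{nk},\qquad\text{where } P_m=\sum_j b_{mj}x^j;
\end{equation}
the case $m=0$ goes back to Roblet \cite{Roblet}. When \eqref{eq.sokal} is expanded in the entries of $\Pi$, many terms cancel, and the symmetry in $m$ and $n$ is hidden. Sokal \cite[Open Problem~3.10]{Sokal} asked for a better formula, ideally one that resembles the tridiagonal results and reduces to them, and singled out $k=\ell=0$ as already of interest. He traces the question to Viennot \cite[p.~V-41]{Viennot}.

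Verde-Star \cite{VerdeStar} has since given matrix expressions and recurrences for the linearization coefficients $\LL_k(P_mP_n)$ of a general polynomial sequence. Viennot's theory has also been extended to polynomials of types $R_I$ and $R_{II}$ \cite{KimStanton,KimSong} and to orthogonal polynomials on the unit circle \cite{JangSong}. For tridiagonal $\Pi$, de M\'edicis and Stanton \cite{dMS} had earlier written $\LL_k(P_mP_n)$ as a sum over paths weighted by differences of recurrence coefficients. We know of no previous solution of Sokal's problem.

Our main result, Theorem~\ref{thm.main}, solves the problem for all $k,\ell,m,n$ and all $\Pi$. It writes $\LL_k(x^\ell P_mP_n)$ as a sum of signed monomials, indexed by certain \L{}ukasiewicz walks of length $\ell+m+n$, in which equal monomials always have equal signs. No expression as a sum of signed monomials can therefore be shorter.

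One naturally asks for the same with more factors. Theorem~\ref{thm.coeff} gives every coefficient of $\LL_k(x^\ell P_{n_1}\cdots P_{n_r})$ as a product of rising factorials and one determinant. For $r\le3$ we remove all cancellation from this determinant, and find that the sign of a coefficient depends only on the exponents truncated at~$4$ (Theorem~\ref{thm.three}). For $r=4$ no such rule exists (Theorem~\ref{thm.four}).

We treat the $\pi_{ij}$ with $j\le i$ as indeterminates over $\Z$, so all identities specialize to any commutative ring. We write $\N=\{0,1,2,\ldots\}$ and $z^{\overline d}=z(z+1)\cdots(z+d-1)$, and $\chi(\cdot)$ is $1$ or $0$ according as its argument is true or false.

Section~\ref{sec.prelim} contains two lemmas on walks. Section~\ref{sec.two} treats two factors, Section~\ref{sec.many} any number of factors, and Section~\ref{sec.signs} the contrast between three and four. In Section~\ref{sec.askey} we give a second formula, in terms of differences, and apply it to nonnegative linearization.

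\section{Preliminaries}\label{sec.prelim}

\subsection{\L{}ukasiewicz walks and their exit words}

A \dfn{walk} is a finite sequence of heights in $\N$ in which each step is either a \dfn{rise} $j\to j+1$ or a \dfn{fall} $b\to a$ with $a\le b$. Level steps thus count as falls. The weight $W(\omega)$ of a walk is the product of $\pi_{ba}$ over its falls. The fall $b\to a$ \dfn{covers} $j$ if $a\le j\le b$, and \dfn{crosses} $j$ if $a\le j<b$. A \dfn{loop at $j$} is the part of a walk between two consecutive visits to $j$. It is \dfn{rising} or \dfn{falling} according to its first step.

Fix $k$. We regard a monomial $\pi^\nu=\prod\pi_{ba}^{\nu_{ba}}$ as a multiset of falls, and put
\begin{equation}
d_j=\sum_{a\le j}\nu_{ja},\qquad c_j=\sum_{a\le j<b}\nu_{ba},\qquad H=\max\bigl(\{k\}\cup\{j: d_j>0\}\bigr)
\end{equation}
and $|\nu|=\sum(b-a+1)\nu_{ba}$. A walk from $0$ to $k$ of weight $\pi^\nu$ makes $d_j$ falls and $c_j+\chi(j<k)$ rises from height $j$. Its length is $k+|\nu|$ and its greatest height is $H$.

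The \dfn{exit word} $w_j$ lists the steps out of $j$ in their order of occurrence. Call a family of words $(w_j)_{0\le j\le H}$ a \dfn{$\nu$-arrangement} if $w_j$ consists of $c_j+\chi(j<k)$ rises from $j$ and $\nu_{ja}$ falls $j\to a$ for each $a$. The next lemma specializes the last-exit construction of van Aardenne-Ehrenfest and de Bruijn \cite{BEST}.

\begin{lemma}[Exit words]\label{lem.exit}
Taking exit words is a bijection from the walks from $0$ to $k$ of weight $\pi^\nu$ onto the $\nu$-arrangements with the following properties:
\begin{itemize}
\item[(a)] For $j<k$, the word $w_j$ ends in a rise.
\item[(b)] Let $s_1<\cdots<s_p$ be the heights above $k$ whose words end in a fall, and let $s_0=k$. Then $s_p=H$, and for $1\le i\le p$ the last letter of $w_{s_i}$ ends at a height $\le s_{i-1}$.
\end{itemize}
Moreover, for $1\le i\le p$, the greatest height visited after the last visit to $s_i$ is $s_{i-1}$.
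\end{lemma}

\begin{proof}
If $j\ne k$ and the last exit from $j$ is a fall, then the walk afterwards stays below $j$, since it cannot skip a height on the way up. This gives (a). Clearly $s_p=H$. Let $z$ be the greatest height visited after the last visit to $s_i$, so that $k\le z<s_i$. Either $z=k$ or the last exit from $z$ is a fall, and hence $z\le s_{i-1}$. The last visit to $s_{i-1}$ is followed by no greater height, so it comes after the last visit to $s_i$. Thus $z=s_{i-1}$, which proves (b) and the final assertion.

Conversely, let an arrangement satisfy (a) and (b). By (b) we have $c_j\ge1$ for $k\le j<H$. So every $w_j$ with $j\neq k$ is nonempty, and following last letters leads from any height to $k$. The number of letters out of $j$ minus the number of letters into $j$ is $\chi(j=0)-\chi(j=k)$. Therefore, if we start at $0$ and always take the first unused letter at the current height, we come to a halt at $k$, with $w_k$ exhausted. At that point each height has as many unused letters in as out. So if $w_{j'}$ is exhausted and the last letter of $w_j$ leads to $j'$, then $w_j$ is exhausted too. Hence all letters have been used.
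\end{proof}

The \dfn{loop word} $\widehat w_j$ is $w_j$ without its last letter if $j\ne k$, and is $w_k$ if $j=k$. It lists the first steps of the loops at $j$. By Lemma~\ref{lem.exit}, \emph{the loop words of a walk can be permuted arbitrarily and independently}, and the result is a walk of the same weight.

\subsection{A first signed sum over walks}

Fix $r\ge1$ and $k,\ell,n_1,\ldots,n_r\in\N$, and put
\begin{equation}
N=\max_i n_i,\qquad L=\ell+\sum_i n_i,\qquad \lambda_j=\#\{i: n_i>j\}.
\end{equation}
Let $\WW$ be the set of $L$-step walks from $0$ to $k$ that visit $N$. For $\omega\in\WW$ and $j<N$, let $f_j$ be the number of falls from $j$ that precede the first rise from $j$.

\begin{lemma}[First-passage expansion]\label{lem.first}
We have
\begin{equation}\label{eq.first}
\LL_k(x^\ell P_{n_1}\cdots P_{n_r})=\sum_{\omega\in\WW}W(\omega)\prod_{j<N}\alpha_j,\qquad \alpha_j=(-1)^{f_j}\binom{\lambda_j-1}{f_j}.
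\end{equation}
\end{lemma}

\begin{proof}
Give each step an extra weight $t$. Let $\phi_j$ be the generating function of the walks from $j$ that stop on first reaching $j+1$, and $E_j$ that of the falling loops at $j$. Then
\[
\phi_j=\frac{t}{1-E_j},\qquad E_j=t\sum_{a\le j}\pi_{ja}\,\phi_a\cdots\phi_{j-1}.
\]
The Laurent series $Q_n=(\phi_0\cdots\phi_{n-1})^{-1}$ therefore satisfy $Q_0=1$ and $Q_{n+1}=t^{-1}Q_n-\sum_{a\le n}\pi_{na}Q_a$. Hence $Q_n=P_n(1/t)$.

Let $G(t)=\sum_p(\Pi^p)_{Nk}\,t^p$ be the generating function of the walks from $N$ to $k$. Iterating \eqref{eq.rec} gives $\LL_k(x^pP_N)=(\Pi^p)_{Nk}$, so $\LL_k(QP_N)=[t^0]\,Q(1/t)G(t)$ for every polynomial $Q$. We may assume $n_r=N$. The left-hand side of \eqref{eq.first} is then
\[
[t^0]\;t^{-\ell}\,G(t)\prod_{j<N}\phi_j^{\,1-\lambda_j}\;=\;[t^L]\;G(t)\prod_{j<N}t\,(1-E_j)^{\lambda_j-1}.
\]
Now cut a walk at its first visits to $1,\ldots,N$. This shows that the walks from $0$ to $k$ that visit $N$ and have given $f_0,\ldots,f_{N-1}$ are generated by $G(t)\prod_{j<N}tE_j^{f_j}$. The binomial theorem completes the proof.
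\end{proof}

For $j<N$ the word $w_j$ contains a rise, so $f_j$ is also the length of the initial run of falls in $\widehat w_j$. Thus $\alpha_j$ depends only on the loop word at $j$.

\section{Expectation values of products of two polynomials}\label{sec.two}

Take $(n_1,n_2)=(m,n)$, so that $\WW$ consists of the walks of length $\ell+m+n$ from $0$ to $k$ that visit $\max(m,n)$. For $\omega\in\WW$, call a height $j$ \dfn{simple} if $j<\min(m,n)$ and there is exactly one loop at $j$. A \dfn{pinch} is a simple height $j>k$ from which $\omega$ makes one rise and one fall. Equivalently, $k<j<\min(m,n)$ and $c_j=d_j=1$. So exactly two falls of $\omega$ cover a pinch.

\begin{definition}
A walk $\omega\in\WW$ is \dfn{$(m,n)$-admissible} if:
\begin{itemize}
\item[\rm(A1)] At each height $j$ that has a loop and is not simple, the first loop is rising if $j<m$, and the last loop is rising if $j<n$.
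\item[\rm(A2)] For each pinch, from the end of the later of its two covering falls onwards, the walk stays strictly below the height at which the earlier one ends.
\end{itemize}
We set $\sgn(\omega)=(-1)^s$, where $s$ is the number of simple heights whose loop is falling.
\end{definition}

\begin{theorem}[Cancellation-free formula]\label{thm.main}
For every unit-lower-Hessenberg matrix $\Pi$ and all $k,\ell,m,n\ge0$,
\begin{equation}\label{eq.main}
\LL_k(x^\ell P_mP_n)=\sum_{\omega\ \mathrm{admissible}}\sgn(\omega)\,W(\omega).
\end{equation}
Any two admissible walks with the same monomial $W(\omega)$ have the same sign.
\end{theorem}

\begin{proof}
\emph{Step 1: imposing} (A1). Divide $\WW$ into classes, two walks being equivalent if they differ by permutations of their loop words. Each class is the Cartesian product, over $j$, of the sets of rearrangements of $\widehat w_j$, and $W$ is constant on it. For a simple height $j$, let $\beta_j$ be $1$ or $-1$ according as the loop is rising or falling. For any other $j<N$, let $\beta_j$ be $1$ or $0$ according as (A1) holds or fails at $j$. We claim that $\alpha_j$ and $\beta_j$ have the same sum over the rearrangements of $\widehat w_j$.

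If $\widehat w_j$ is empty, both equal $1$. Otherwise there are three cases.
\begin{itemize}
\item If $\lambda_j=1$, then $\alpha_j$ selects the words that begin with a rise. The factor $\beta_j$ selects either these words or their reversals.
\item If $\lambda_j=2$ and $\widehat w_j$ has one letter, then $\alpha_j=\beta_j$.
\item If $\lambda_j=2$ and $\widehat w_j$ has at least two letters, then
\[
\alpha_j=\chi(\text{$\widehat w_j$ begins with a rise})-\chi(\text{$\widehat w_j$ begins with a fall and then a rise}).
\]
Interchanging the first two letters shows that the sum of $\alpha_j$ counts the words that begin with two rises. These are as many as the words whose first and last letters are rises.
\end{itemize}
This proves the claim. By Lemma~\ref{lem.first}, $\LL_k(x^\ell P_mP_n)$ is therefore the sum of $\sgn(\omega)W(\omega)$ over the walks in $\WW$ that satisfy (A1).

\medskip\noindent
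\emph{Step 2: imposing} (A2). Let $\omega$ be such a walk, let $S=\{s_0,\ldots,s_p\}$ be as in Lemma~\ref{lem.exit}, and let $j$ be a pinch. Its covering falls are $F=(j\to a)$ and $F'=(b'\to a')$, with $a'\le j<b'$. Let $s$ be the largest element of $S$ below $j$. The last exit from the smallest element of $S$ above $j$ crosses $j$, so it is $F'$.

Hold all exit words other than $w_j$ fixed. By Lemma~\ref{lem.exit}:
\begin{itemize}
\item $w_j=(\text{rise},F)$ gives a walk if and only if $a\le s$. In that walk $F'$ precedes $F$.
\item $w_j=(F,\text{rise})$ gives a walk if and only if $a'\le s$. In that walk $F$ precedes $F'$.
\end{itemize}
In either case the later fall is the last exit from the successor of $s$ in $S$, so the greatest height from its end onwards is $s$. Thus (A2) fails at $j$ exactly when the earlier fall also ends at a height $\le s$. This is precisely when both orders of $w_j$ give walks, and it is equivalent to
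\begin{equation}\label{eq.bad}
S\cap[\max(a,a'),\,j-1]\ne\varnothing.
\end{equation}

Every height in the interval in \eqref{eq.bad} is crossed by both $F$ and $F'$, so none of them is a pinch. Interchanging the two letters at a pinch changes $S$ only by adding or removing that pinch. It therefore does not change the set of pinches at which (A2) fails. So interchanging the letters at the lowest such pinch is an involution on the walks that satisfy (A1) and violate (A2). It preserves the weight and reverses the sign. This proves \eqref{eq.main}.

\medskip\noindent
\emph{Step 3: the monomial determines the sign.} Let $\omega$ be admissible, of weight $\pi^\nu$. The set of simple heights depends only on $\nu$. For a simple height $j\le k$, the loop word has $c_j$ rises and $d_j$ falls, so $\nu$ determines the type of the loop. For a simple height $j>k$, the word $w_j$ has two letters, at least one of them a rise. If both are rises, the loop is rising. Otherwise $j$ is a pinch, and by (A2) the later covering fall ends strictly lower than the earlier one. In the notation of Step~2, the loop is then falling if and only if
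\begin{equation}\label{eq.nest}
a'<a\le j<b'.
\end{equation}
This is again a condition on $\nu$ alone.
\end{proof}

\noindent{\bf Remarks.}
1. \emph{The tridiagonal case.} Let $\Pi$ be tridiagonal and $k=0$, so that only Motzkin paths contribute. The last exit from each height $j>0$ is $j\to j-1$, so each $j<\max(m,n)$ has a rising loop. Hence all signs are $+$ and (A2) is automatic. Condition (A1) says that the first $m$ steps go up and the last $n$ steps go down. So \eqref{eq.main} becomes \eqref{eq.viennot}, path for path. We return to \eqref{eq.lima} in Section~\ref{sec.many}.

2. \emph{Symmetry.} A \L{}ukasiewicz walk cannot in general be run backwards, but all of its loop words can be reversed. This preserves the weight, the sign and, by \eqref{eq.bad}, condition (A2). So it is a bijection from the $(m,n)$-admissible walks to the $(n,m)$-admissible walks. On Motzkin paths from $0$ to $0$ it is ordinary time reversal.

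Step~1 also shows that the theorem remains true if (A1) is replaced by the following condition, which is literally symmetric in $m$ and $n$: at each height $j$ that has a loop and is not simple, the first $\lambda_j$ loops are rising.

3. \emph{An example.} For $k=\ell=0$ and $m=n=2$, the admissible walks are $01230$, $01220$, $01210$ and $01120$. They give
\[
\LL_0(P_2^2)=\pi_{30}+\pi_{22}\pi_{20}+\pi_{21}\pi_{10}-\pi_{11}\pi_{20}.
\]
For $\ell=1$, the walks $010120$ and $012010$ form a pair that is removed in Step~2. $\blacksquare$

\medskip

We can now say for which patterns of nonzero diagonals the formula for $\LL_0$ has no minus signs.

\begin{corollary}[Absence of signs]
Let $\varnothing\ne\mathcal D\subseteq\N$, and for $a\le b$ set $\pi_{ba}=0$ unless $b-a\in\mathcal D$. If $\mathcal D=\{d\}$ or $\{d,d+1\}$, then every walk that contributes to \eqref{eq.main} has sign $+$ whenever $k\le d$. For every other $\mathcal D$, some $\LL_0(x^\ell P_n^2)$ has a negative coefficient.
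\end{corollary}

\begin{proof}
In the first case there are no falls from heights below $k$, and if $k$ is simple then its loop word $w_k$ is a rise. At a pinch, \eqref{eq.nest} would require two elements of $\mathcal D$ that differ by at least $2$.

In the second case choose $d,d'\in\mathcal D$ with $d'\ge d+2$, and take $m=n=d+2$ and $\ell=d'-d-2$. Consider the walk that rises to $d+1$, falls to $1$, rises to $d'$ and falls to $0$. It is admissible and has sign $-1$, and by Theorem~\ref{thm.main} nothing cancels it.
\end{proof}

The case $\mathcal D=\{d\}$ is that of $d$-Dyck paths, which underlie the $d$-branched S-fractions \cite[Section~2.4]{Sokal}.

\section{Products of any number of polynomials}\label{sec.many}

We return to general $n_1,\ldots,n_r$. By Lemma~\ref{lem.first}, the monomial $\pi^\nu$ can occur in $\LL_k(x^\ell P_{n_1}\cdots P_{n_r})$ only for $\ell=k+|\nu|-\sum n_i$. We always assume that this number is nonnegative, and write $C(\nu)$ for the corresponding coefficient. Put
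\begin{equation}
u_j=c_j-\lambda_j,\qquad K=\{j>k: d_j>0\}=\{j_1<\cdots<j_q\},\qquad j_0=k.
\end{equation}
Let $M$ be the $q\times q$ lower-Hessenberg matrix with entries
\begin{equation}
M_{ii'}=\sum_{a\le j_{i'-1}}\nu_{j_i,a}\quad(1\le i'\le i\le q),\qquad M_{i,i+1}=-u_{j_i}.
\end{equation}

\begin{theorem}[Coefficient of a monomial]\label{thm.coeff}
If $H<N$, then $C(\nu)=0$. If $H\ge N$, then
\begin{equation}\label{eq.coeff}
C(\nu)=\frac{\prod_{j=0}^k(u_j+1)^{\overline{d_j}}\;\prod_{j\in K}(u_j+1)^{\overline{d_j-1}}}{\prod_{a\le b}\nu_{ba}!}\;\det M,
\end{equation}
where an empty determinant equals $1$.
\end{theorem}

\begin{proof}
If $H<N$, no walk of weight $\pi^\nu$ visits $N$. So let $H\ge N$. From now on we regard all the falls of $\nu$ as distinguishable, which multiplies the number of walks by $\prod\nu_{ba}!$.

A \dfn{chain} is a sequence of falls $b_1\to a_1,\ldots,b_p\to a_p$ of $\nu$, possibly empty, such that $k=b_0<b_1<\cdots<b_p$ and $a_i\le b_{i-1}$. We call $b_p$ its \dfn{top}. By Lemma~\ref{lem.exit}, a walk consists of a chain with top $H$, which specifies the last letters, together with an arbitrary ordering of each loop word.

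Suppose that $\widehat w_j$ has $\rho$ rises and $d$ falls. The rises separate the falls into $\rho+1$ runs, possibly empty. A first run of length $f$ has weight $(-1)^f\binom{\lambda_j-1}{f}$ in \eqref{eq.first}. This is also correct for $j\ge N$, where it equals $1$. The total weight of the orderings of $\widehat w_j$ is therefore
\[
d!\,[z^d]\,(1-z)^{\lambda_j-1}(1-z)^{-\rho}=(\rho+1-\lambda_j)^{\overline d}.
\]
The pair $(\rho,d)$ equals $(c_j,d_j)$ for $j\le k$, equals $(c_j,d_j-1)$ for $j\in\{b_1,\ldots,b_p\}$, and equals $(c_j-1,d_j)$ for the remaining $j\le H$. In the last case the total is $1$ if $j\notin K$, and $u_j(u_j+1)^{\overline{d_j-1}}$ if $j\in K$. We obtain \eqref{eq.coeff} with $\det M$ replaced by
\begin{equation}\label{eq.tau}
\tau=\sum_{\text{chains with top }H}\ \ \prod_{j\in K\setminus\{b_1,\ldots,b_p\}}u_j.
\end{equation}
The determinant of a lower-Hessenberg matrix is a sum over the partitions of its index set into intervals, where $[i',i]$ has weight $M_{ii'}\prod_{i'\le e<i}(-M_{e,e+1})$. Since $M_{ii'}$ counts the falls from $j_i$ to heights $\le j_{i'-1}$, this sum is $\tau$.
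\end{proof}

\noindent{\bf Remarks.}
1. Let $\Pi$ be tridiagonal. A chain with top $H$ must then use every height in $(k,H]$. Put $e_0=0$ and $e_j=\nu_{j,j-1}-\chi(j>k)$. If $H\ge N$ and $e_1,\ldots,e_H\ge0$, then \eqref{eq.coeff} reads
\begin{equation}\label{eq.tri}
C(\nu)=\prod_{j=0}^H\frac{(\nu_{j+1,j}-\lambda_j+1)^{\overline{\nu_{jj}+e_j}}}{\nu_{jj}!\;e_j!},
\end{equation}
and otherwise $C(\nu)=0$. None of this changes if we multiply $\pi^\nu$ by $h_k$, adjoin a factor $P_k$, and replace $\LL_k$ by $\LL_0$. Moreover, every monomial in the resulting expectation value is divisible by $h_k$. This recovers \eqref{eq.lima}, monomial by monomial.

2. When $k$ and all the $n_i$ vanish, \eqref{eq.tri} is the known product formula for the coefficients of the Jacobi--Rogers polynomials \cite{Flajolet}. When all the $n_i$ vanish, \eqref{eq.coeff} is an instance of the BEST theorem \cite{BEST}. Thus the factors $P_{n_i}$ act like $-\lambda_j$ additional rises from each height $j$. Products similar to the prefactor in \eqref{eq.coeff} occur in powers of independence polynomials of chordal graphs \cite{RRV}. $\blacksquare$

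\section{Signs of the coefficients}\label{sec.signs}

Since $u_j$ may be negative, there can still be cancellation in \eqref{eq.tau}. We analyze it by building chains from the bottom up. Assume that $H\ge N$ and $K\neq\varnothing$.

For $k\le j<H$, let $Y_j(a)$ be the sum over all chains with top in $[a,j]$ of the product of the $u_i$, taken over those $i\in K$ with $i\le j$ from which no fall of the chain starts. Then $Y_k(a)=\chi(a\le k)$, and $Y_j(a)=0$ for $a>j$. For $j>k$ we have $Y_j=Y_{j-1}$ if $j\notin K$. If $j\in K$, separating the chains with top $j$ from the others gives
\begin{equation}\label{eq.Y}
Y_j(a)=u_jY_{j-1}(a)+\sum_{a'\le j}\nu_{ja'}Y_{j-1}(a')\qquad(a\le j).
\end{equation}
For a fall $F$ that ends at $a$ we write $Y_j(F)=Y_j(a)$. Cutting a chain with top $H$ just before its first fall that starts above $j$, we get
\begin{equation}\label{eq.split}
\tau=\sum_{F\text{ crossing }j}Y_j(F)\,Z_j(F).
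\end{equation}
Here $Z_j(F)$ is a sum over the sequences of falls $F=(b_1\to a_1),\ldots,(b_p\to a_p)$ with $b_1<\cdots<b_p=H$ and $a_i\le b_{i-1}$ for $i\ge2$. The summand is the product of the $u_i$ over $i\in K\setminus\{b_1,\ldots,b_p\}$ with $i>j$.

\subsection{Three factors}

Suppose that the prefactor in \eqref{eq.coeff} is nonzero. Call $j\in K$ \dfn{thin} if $u_j<0$. Since $(u_j+1)^{\overline{d_j-1}}\ne0$, a thin height satisfies
\begin{equation}\label{eq.thin}
c_j+d_j\le\lambda_j.
\end{equation}
The height $H$ is not thin, because $u_H=0$.

\begin{lemma}[Thin heights come first]\label{lem.thin}
For any $r$, if the thin heights do not form an initial segment of $K$, then $\tau=0$.
\end{lemma}

\begin{proof}
Take consecutive elements $i<j$ of $K$ with $u_i\ge0>u_j$. Every fall that crosses $i$ covers $j$, so
\[
\lambda_j\le\lambda_i\le c_i\le c_j+d_j\le\lambda_j.
\]
Hence $u_i=0$ and $u_j+d_j=0$, and every fall that covers $j$ crosses $i$. By \eqref{eq.Y} at $i$, the function $Y_{j-1}=Y_i$ takes a single value $y$ on these falls. By \eqref{eq.Y} at $j$, we get $Y_j(F)=(u_j+d_j)y=0$ for every $F$ that crosses $j$. Now apply \eqref{eq.split}.
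\end{proof}

Suppose then that the thin heights form an initial segment of $K$. Let $j^*$ be the last of them, or $j^*=k$ if there are none. For $r\le3$ we use the following \dfn{marking rule}. Begin with $\theta=1$, and mark the falls that cross $k$. Then treat each thin height $j$ in increasing order:
\begin{itemize}
\item Let $e$ be the number of marked falls that start at $j$. Give each fall that crosses $j$ the score $u_j+e$ if it is marked, and the score $e$ if it is not.
\item If no score is nonzero, set $\theta=0$ and stop. Otherwise multiply $\theta$ by the common value of the nonzero scores, and let the falls with nonzero score be the new marked falls.
\end{itemize}

\begin{theorem}[Sign rule for three factors]\label{thm.three}
Let $r\le3$.
\begin{itemize}
\item[(a)] In the situation just described, the marking rule is well defined, and
\begin{equation}\label{eq.three}
\det M=\theta\sum_{F\text{ marked}}Z_{j^*}(F),
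\end{equation}
where every term of every $Z_{j^*}(F)$ is nonnegative.
\item[(b)] For fixed $k,n_1,\ldots,n_r$ and arbitrary $\nu$, whether $C(\nu)$ is positive, zero or negative depends only on the numbers $\min(\nu_{ba},4)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) At a thin height we have $c_j\le2$. If $c_j\le1$, there is at most one score. If $c_j=2$, then \eqref{eq.thin} forces $u_j=-1$ and $d_j=1$. So $e\in\{0,1\}$, and one of $u_j+e$ and $e$ is zero. In both cases the nonzero scores agree.

By induction from \eqref{eq.Y}, after $j$ has been treated, each fall $F$ that starts above $j$ has $Y_j(F)=\theta$ if it is marked and $Y_j(F)=0$ otherwise. So \eqref{eq.split} gives \eqref{eq.three}, and gives $\tau=0$ if the rule stops early. The sums $Z_{j^*}(F)$ involve $u_i$ only for heights $i\in K$ that are not thin.

(b) The truncated exponents determine $H$, $K$, the sign of each $u_j$, and the value of $u_j$ when it is negative. They determine the sign or the vanishing of the prefactor, since a factor with $u_j<0$ and $d_j\ge4$ is zero. This settles the cases $H<N$ and $K=\varnothing$, the case of a vanishing prefactor, and the case of Lemma~\ref{lem.thin}.

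In the remaining case, at most three falls cover each thin height. So the truncated exponents determine $\theta$ and the pairs $(b,a)$ for which the falls $b\to a$ are marked. Whether the sum in \eqref{eq.three} is positive then depends only on which $\nu_{ba}$ and which $u_j$ are nonzero.
\end{proof}

\subsection{Four factors}

With one more factor the values $Y_j(F)$ can have both signs, and the behavior of the coefficients changes completely.

\begin{theorem}[Universality for four factors]\label{thm.four}
Let $f\in\Z[y_1,\ldots,y_s]$. There exist $n\in\N$ and affine functions $\ell(y)$ and $\nu_{ba}(y)$, $0\le a\le b\le n$, with coefficients in $\N$, such that for every $y\in\N^s$ the coefficient of $\pi^{\nu(y)}$ in $\LL_0(x^{\ell(y)}P_n^4)$ is a positive multiple of $f(y)$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to a second difference.} Let $n=g+5$, where $g\ge1$ will be chosen later. Let $\nu$ consist of the six special falls
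\[
1\to0,\quad 2\to1,\quad 3\to2,\quad 4\to3,\quad 5\to0,\quad 6\to3,
\]
together with $\mu_{ia}>0$ copies of $(n-a)\to(n-i)$ for $0\le a<i\le g+1$. Then $H=N=n$ and $K=\{1,\ldots,n\}$, and $\lambda_j=4$ for $j<n$. We shall arrange that $u_4,\ldots,u_{n-1}>0$. Since $d_0=0$ and $d_1=d_2=d_3=1$, the prefactor in \eqref{eq.coeff} is then positive.

We have $u_1=u_2=-2$ and $u_3=-1$. For $j=1,2,3$, the recurrence \eqref{eq.Y} gives $Y_j(j)=1$ and $Y_j(0)=-1,3,-2$ respectively. Define
\begin{equation}\label{eq.kappa}
\kappa_n=1,\qquad u_j\kappa_j=\sum_{a\le j<b}\nu_{ba}\,\kappa_b\quad(4\le j<n).
\end{equation}
Iterating \eqref{eq.kappa} shows that $Z_3(b\to a)=u_4\cdots u_{n-1}\,\kappa_b$. By \eqref{eq.split}, $C(\nu)$ is thus a positive multiple of $\kappa_4-2\kappa_5+\kappa_6$.

For $5\le j<n$, subtract the equations \eqref{eq.kappa} for $j-1$ and $j$, and use $u_{j-1}-u_j=d_j-\sum_{b>j}\nu_{bj}$. The result is
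\[
u_{j-1}(\kappa_{j-1}-\kappa_j)=\sum_{b>j}\nu_{bj}(\kappa_j-\kappa_b).
\]
Also $\kappa_{n-1}-\kappa_n=4/u_{n-1}>0$. For $0\le i\le g$, put
\[
v_i=u_{n-i-1},\qquad \delta_i=\frac{\kappa_{n-i-1}-\kappa_{n-i}}{\kappa_{n-1}-\kappa_n}.
\]
Then $C(\nu)$ is a positive multiple of $\delta_g-\delta_{g-1}$, where
\begin{equation}\label{eq.delta}
\delta_0=1,\qquad v_i\delta_i=\sum_{a<i}\mu_{ia}(\delta_a+\cdots+\delta_{i-1})\quad(1\le i\le g).
\end{equation}
The $v_i$ are related to the multiplicities by
\begin{equation}\label{eq.v}
v_i+4=\epsilon_i+\sum_{a\le i<i'\le g+1}\mu_{i'a}\qquad(0\le i\le g),
\end{equation}
where the constant $\epsilon_i$ counts the special falls that cross $n-i-1$. We may therefore prescribe all the $v_i$, and the $\mu_{ia}$ with $i\le g$, and solve \eqref{eq.v} successively for $\mu_{g+1,0},\ldots,\mu_{g+1,g}$. We need only ensure that all the $v_i$ and $\mu_{ia}$ are positive integers.

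\medskip\noindent
\emph{Step 2: encoding $f$.} We use the usual representation of a polynomial by paths in an acyclic graph, as in \cite{Valiant}. Choose $p\ge2$ greater than the degree of $f$. For each term of $f$, join a common source to a common sink by a directed path of $p$ edges, the paths being otherwise disjoint. Label its edges with the coefficient of the term, its variables with multiplicity, and $1$'s. Number the vertices $0,\ldots,g$ increasingly along the edges, with source $0$ and sink $g$. Let $X_{ii'}$ be the label of the edge $i'\to i$, or $0$ if there is none. Then $X$ is strictly lower-triangular, its entries are affine in $y$, and for $T>0$
\begin{equation}\label{eq.X}
\bigl((I-X/T)^{-1}\bigr)_{g0}=T^{-p}f(y).
\end{equation}

Let $\Sigma$ be the lower-triangular matrix of ones, and let $B$ be the strictly lower-triangular matrix with $B_{ia}=2(a+1)/(i(i+1))$ for $a<i$, both indexed by $0,\ldots,g$. Every row of $B$ except the zeroth has sum $1$. So $(I-B)\Sigma\mathbf e_0=\mathbf e_0$, where $\mathbf e_0=(1,0,\ldots,0)^{\rm T}$. Multiply $X$ by a positive integer so that all entries of $(I-B)\Sigma X\Sigma^{-1}$ lie in $(g+2)!\,\Z[y]$. This changes \eqref{eq.X} only by a positive factor. Define a strictly lower-triangular matrix $A$ by
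\[
I-A=(I-B)\,\Sigma\,(I-X/T)\,\Sigma^{-1},
\]
and, with $A_{i,-1}=0$, prescribe
\[
v_i=\frac{T}{i+2}\quad(0\le i\le g),\qquad \mu_{ia}=v_i\,(A_{ia}-A_{i,a-1})\quad(0\le a<i\le g).
\]
Then \eqref{eq.delta} reads $(I-A)\delta=\mathbf e_0$, whence $\Sigma^{-1}\delta=(I-X/T)^{-1}\mathbf e_0$. The last entry of this vector is $\delta_g-\delta_{g-1}$. By \eqref{eq.X} it is a positive multiple of $f(y)$.

\medskip\noindent
\emph{Step 3: positivity and integrality.} Our choices give
\[
\mu_{ia}=\frac{2T}{i(i+1)(i+2)}+\xi_{ia}(y)\quad(i\le g),\qquad \mu_{g+1,a}=\frac{T}{(g+1)(g+2)}+\xi_{g+1,a}(y),
\]
where the $\xi_{ia}$ are affine, have integer coefficients and do not depend on $T$. The second formula follows from the first, from \eqref{eq.v}, and from
\[
\frac1{i+2}-(i+1)\sum_{i'=i+1}^g\frac{2}{i'(i'+1)(i'+2)}=\frac{i+1}{(g+1)(g+2)}.
\]
Finally take $T=T_0(1+y_1+\cdots+y_s)$, where $T_0$ is a sufficiently large multiple of $(g+2)!$. Then all the $v_i$ and $\mu_{ia}$, and also $\ell=|\nu|-4n$, are affine functions of $y$ with positive integer coefficients.
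\end{proof}

\noindent{\bf Remark.}
The choice $f=y_1-y_2$ already shows that Theorem~\ref{thm.three}(b) fails for $r=4$ at every level of truncation, even a level that depends on the $n_i$. More strongly, given a family $\nu(y)$, $\ell(y)$ of affine functions with coefficients in $\N$, ask whether $C(\nu(y))=0$ for some $y\in\N^s$. For $r\le3$ it suffices to test $y\in\{0,\ldots,4\}^s$. For $r=4$ the question is undecidable, by Matiyasevich's theorem \cite{Mat}, because the construction above is effective. $\blacksquare$

\section{Application to nonnegative linearization}\label{sec.askey}

The minus signs in the preceding sections can all be absorbed into differences taken along the diagonals of $\Pi$. The following formula is a lower-Hessenberg counterpart of \cite[Theorem~1]{dMS}. Its proof adapts the induction of Askey \cite{Askey}.

Consider an $m$-step walk from $n$ to $k$. For each of its falls $b\to a$, let $s$ be the number of steps that follow it, and let $b'$ be the height from which the next fall starts, with $b'=k$ for the last fall. Give this fall the weight
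\begin{equation}\label{eq.diffwt}
\chi(b'\ge s)\,\pi_{ba}-\chi(b'\ge b)\,\pi_{s,\,s-b+a}.
\end{equation}
The second term makes sense because $b'\ge b$ implies $s\ge b-a$. Let $V(\omega)$ be the product of the weights of the falls.

\begin{proposition}[Formula in differences]\label{prop.diff}
If $m\le n$, then $\LL_k(P_mP_n)=\sum_\omega V(\omega)$, the sum being over all $m$-step walks from $n$ to $k$. In a walk with $V(\omega)\ne0$, every fall has $b>s$.
\end{proposition}

\begin{proof}
Put $P_{-1}=0$ and $D_{i,j}=P_iP_j-P_{i+1}P_{j-1}$. Then $D_{i,0}=P_i$, and by telescoping
\begin{equation}\label{eq.tel}
P_iP_{i'}=\sum_{j=0}^{\min(i,i')}D_{i+i'-j,\,j}.
\end{equation}
Let $b>s\ge0$. Applying \eqref{eq.rec} to both sides of $P_b\cdot xP_s=xP_b\cdot P_s$ gives
\[
D_{b,s+1}=\sum_{a=0}^b\pi_{ba}P_aP_s-\sum_{a=b-s}^b\pi_{s,s-b+a}\,P_bP_{s-b+a}.
\]
By \eqref{eq.tel} with $j=s-\rho$, this becomes
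\begin{equation}\label{eq.Drec}
D_{b,s+1}=\sum_{a=0}^b\sum_{\rho=0}^s\bigl[\chi(a+\rho\ge s)\,\pi_{ba}-\chi(a+\rho\ge b)\,\pi_{s,s-b+a}\bigr]\,D_{a+\rho,\,s-\rho}.
\end{equation}
Read $D_{i,j}$ as the state of being at height $i$ with $j$ steps left. A term of \eqref{eq.Drec} is then a fall $b\to a$ followed by exactly $\rho$ rises, with the weight \eqref{eq.diffwt}. A nonzero term has $a+\rho\ge s$, so the new state again has $i\ge j$. Start from $P_nP_m=\sum_{\rho=0}^mD_{n+\rho,m-\rho}$, iterate \eqref{eq.Drec} until no steps are left, and apply $\LL_k$.
\end{proof}

\begin{corollary}[Askey's criterion for lower-Hessenberg matrices]
Let $\Pi$ be real. Suppose that $\pi_{i+1,j+1}\ge\pi_{ij}$ for all $j\le i$, and that $\pi_{i0}\ge0$ for all $i\ge1$. Then every product $P_{n_1}\cdots P_{n_r}$ is a nonnegative linear combination of the $P_k$.
\end{corollary}

\begin{proof}
When $b>s$, the weight \eqref{eq.diffwt} is $0$, or $\pi_{ba}$ with $a<b$, or $\pi_{ba}-\pi_{s,s-b+a}$. All three are nonnegative. This proves the case $r=2$, and the rest follows by induction.
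\end{proof}

The tridiagonal case is Askey's theorem \cite{Askey}. The hypotheses hold for both of the production matrices displayed in \cite[Sections~7.1 and 7.2]{Sokal}, since their entries on each of the three nonzero diagonals $i-j=0,1,2$ are positive and increasing. Hence the stepline multiple orthogonal polynomials for the Bessel $K_\nu$ and $I_\alpha$ weights have nonnegative linearization coefficients.

\begin{thebibliography}{99}

\bibitem{BEST} T.~van Aardenne-Ehrenfest and N.~G. de Bruijn, Circuits and trees in oriented linear graphs, Simon Stevin {\bf 28}, 203--217 (1951).

\bibitem{Askey} R.~Askey, Linearization of the product of orthogonal polynomials, in {\em Problems in Analysis}\/ (Princeton University Press, 1970), pp.~131--138.

\bibitem{Flajolet} P.~Flajolet, Combinatorial aspects of continued fractions, Discrete Math. {\bf 32}, 125--161 (1980).

\bibitem{JangSong} J.~Jang and M.~Song, Combinatorics of orthogonal polynomials on the unit circle, arXiv:2407.07508.

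\bibitem{KimSong} J.~S. Kim and M.~Song, Combinatorics of generalized orthogonal polynomials of type $R_{II}$, arXiv:2411.12345.

\bibitem{KimStanton} J.~S. Kim and D.~Stanton, Combinatorics of orthogonal polynomials of type $R_I$, arXiv:2009.14475.

\bibitem{Mat} Yu.~V. Matiyasevich, {\em Hilbert's Tenth Problem}\/ (MIT Press, 1993).

\bibitem{dMS} A.~de M\'edicis and D.~Stanton, Combinatorial orthogonal expansions, Proc. Amer. Math. Soc. {\bf 124}, 469--473 (1996).

\bibitem{RRV} D.~Radchenko and F.~Rodriguez Villegas, Independence polynomials and hypergeometric series, arXiv:1908.11231.

\bibitem{Roblet} E.~Roblet, Une interpr\'etation combinatoire des approximants de Pad\'e, Th\`ese de doctorat, Universit\'e Bordeaux~I (1994).

\bibitem{Sokal} A.~D. Sokal, Multiple orthogonal polynomials, $d$-orthogonal polynomials, production matrices, and branched continued fractions, arXiv:2204.11528. Numbering refers to the version of September 2022.

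\bibitem{Valiant} L.~G. Valiant, Completeness classes in algebra, in {\em Proceedings of the 11th ACM Symposium on Theory of Computing}\/ (1979), pp.~249--261.

\bibitem{VerdeStar} L.~Verde-Star, Linearization and connection coefficients of polynomial sequences: A matrix approach, arXiv:2304.13248.

\bibitem{Viennot} G.~Viennot, Une th\'eorie combinatoire des polyn\^omes orthogonaux g\'en\'eraux, Notes de conf\'erences, Universit\'e du Qu\'ebec \`a Montr\'eal (1983).

\end{thebibliography}

\end{document}
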